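\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dom}{dom}

\title{Hypergraph Duality: Crossing Dimension and\\ a Dichotomy for the Dualization Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dualization problem asks for all minimal transversals of a hypergraph or, equivalently, for the DNF of a monotone Boolean function given by its CNF.
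It was recently shown that, under the Exponential Time Hypothesis, the problem has no output-polynomial algorithm.
We determine its complexity for every class of monotone functions that is closed under identifying variables and substituting constants:
if such a class omits even one monotone function, then it can be dualized in incremental polynomial time.
Moreover, its members can be identified from membership queries in time polynomial in the number of variables and the total size of the CNF and the DNF.
The proof is based on a new parameter, the crossing dimension.
We give a deterministic algorithm that tests duality of two hypergraphs of total size $N$ and crossing dimension $d$ in time $N^{\mathcal{O}(d+1)}$, and we show that a function of large crossing dimension can be turned into any given monotone function by the two operations above.
The algorithm covers hypergraphs of bounded VC-dimension, as well as monotone polynomial threshold functions of bounded degree and functions with read-$k$ formulas, whose VC-dimension is unbounded.
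\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{transversal} of a hypergraph $\HH$ is a set of vertices that meets every hyperedge, and the minimal transversals form the \emph{dual hypergraph} $\HH^d$.
The indicator function $f_\HH$ of the transversals is a monotone Boolean function; its CNF is given by $\HH$ and its DNF by $\HH^d$.
Computing $\HH^d$ from $\HH$ is the \emph{dualization problem}, which arises in database theory, logic, learning, and game theory (see Eiter, Makino, and Gottlob~\cite{EMG} and Crama and Hammer~\cite{CH}).

When Boros, Gurvich, Milani\v{c}, and Uno~\cite{BGMU} initiated the study of conformality of dual hypergraphs, the complexity of dualization was still the main open problem of the area.
The best bound was the quasi-polynomial one of Fredman and Khachiyan~\cite{FK}.
The worst case has now been settled.
Elbassioni, Gajjala, and Ray~\cite{EGR} test duality of two hypergraphs of total size $N$ in time $N^{\mathcal{O}(\sqrt{\log N/\log\log N})}$, and Kobayashi, Kurita, and Wasa~\cite{KKW} showed that the order of this exponent is optimal under the Exponential Time Hypothesis (ETH).

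It remains to understand which classes of instances can be dualized in polynomial time.
Many individual classes are known, with algorithms of quite different kinds.
They include hypergraphs of bounded dimension~\cite{EG} and of bounded conformality~\cite{KBEG}, threshold and regular functions~\cite{PS}, and read-once functions~\cite{Eiter}.
A theorem of Mary~\cite{Mary24}, which subsumes many earlier results, states that hypergraphs of bounded VC-dimension can be dualized in incremental polynomial time.
However, VC-dimension can be large for very simple functions.
For the majority function of $2k+1$ variables, both $\HH$ and $\HH^d$ have VC-dimension at least $k$.

We obtain a complete classification for a standard type of classes of Boolean functions.
A function $h$ is a \emph{projection} of $f$ if it is obtained by replacing each variable of $f$ with a constant or with a variable of $h$ (these are the monotone projections of Skyum and Valiant~\cite{SV}).
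A class is \emph{projection-closed} if it contains all projections of its members.
A class of monotone functions is \emph{proper} if it omits some monotone function.
Our main result is the following.

\begin{theorem}\label{thm:dichotomy}
Let $\cC$ be a proper projection-closed class of monotone Boolean functions.
\begin{enumerate}
\item The minimal transversals of a hypergraph $\HH$ with $f_\HH\in\cC$ can be generated in incremental polynomial time.
\item Given a membership oracle for $f\in\cC$, the irredundant CNF and DNF of $f$ can be computed in time polynomial in their total size and the number of variables.
\end{enumerate}
\end{theorem}

The theorem is unconditional and the algorithms are deterministic; the degree of the polynomial depends on $\cC$.
By~\cite{KKW}, under ETH both statements fail for the class of all monotone functions.
This class is therefore the only hard one.

The proof has two independent parts, linked by a parameter that we call the \emph{crossing dimension}.
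It measures how freely hyperedges of $\HH$ and of $\HH^d$ can meet in single vertices.
First, we show that duality can be tested in time $N^{\mathcal{O}(d+1)}$, where $d$ is the crossing dimension (Theorem~\ref{thm:algorithm}).
Under ETH, the linear dependence on $d$ is optimal.
Second, we show that a function of sufficiently large crossing dimension has any prescribed monotone function as a projection (Theorem~\ref{thm:projection}).
The first part also applies to classes that are not projection-closed; see Table~\ref{tab:classes}.

\begin{table}[h!]
\centering
\caption{Some classes of bounded crossing dimension; $k$ is any constant.}\label{tab:classes}
\medskip
\begin{tabular}{l|c|c}
class & VC-dimension & result\\
\hline
proper projection-closed classes & may be unbounded & Theorem~\ref{thm:projection}\\
monotone polynomial threshold functions of degree $k$ & unbounded & Corollary~\ref{cor:ptf}\\
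restriction-closed classes with $2^{o(n^2)}$ members & may be unbounded & Corollary~\ref{cor:speed}\\
functions with read-$k$ formulas & unbounded & Corollary~\ref{cor:speed}\\
$\HH$ or $\HH^d$ has VC-dimension at most $k$ & bounded on one side & Observation~\ref{obs:vc}
\end{tabular}
\end{table}

Our algorithm takes its framework from~\cite{EGR}.
As in that paper, a counterexample to duality is built vertex by vertex, private hyperedges serve as predictors for the next choice, and a partial solution is completed using a few hyperedges.
What is new is a stopping rule given by a fractional covering condition.
We show that only polynomially many partial solutions have to be examined while the condition holds, and that once it fails, either a completion exists or the crossing dimension is large.
Our weights are a variant of the predictors that specialize of Freund, Schapire, Singer, and Warmuth~\cite{FSSW}.
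The sampling step follows the idea behind the $\varepsilon$-net theorem of Haussler and Welzl~\cite{HW}.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation and introduces the crossing dimension.
Section~\ref{sec:algorithm} contains the algorithm and Section~\ref{sec:projection} the theorem on projections.
In Section~\ref{sec:dichotomy} we combine them and give applications.
Open questions are collected in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}

We write $[n]=\{1,\ldots,n\}$.
A \emph{hypergraph} on $V=[n]$ is a family of subsets of $V$, called \emph{hyperedges}.
Its \emph{dimension} is the largest size of a hyperedge, and it is \emph{Sperner} if its hyperedges are pairwise incomparable.
A hypergraph \emph{shatters} a set $J$ if every subset of $J$ is the intersection of $J$ with a hyperedge.
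Its \emph{VC-dimension} is the largest size of a shattered set.

\begin{fact}[Sauer~\cite{Sauer}, Shelah~\cite{Shelah}]\label{fact:sauer}
A family of more than $\sum_{i=0}^{d}\binom{m}{i}$ subsets of $[m]$ shatters a set of size $d+1$.
\end{fact}

We identify Boolean assignments with subsets of $V$.
For a monotone function $f$, a \emph{minterm} is a minimal set $b$ with $f(b)=1$, and a \emph{maxterm} is a minimal set $a$ with $f(V\setminus a)=0$.
We denote the families of maxterms and minterms by $\cA(f)$ and $\cB(f)$, respectively.
Thus $\cA(f_\HH)$ consists of the minimal hyperedges of $\HH$, and $\cB(f_\HH)=\HH^d$.
Passing to the \emph{dual function} $f^d(X)=1-f(V\setminus X)$ exchanges minterms and maxterms.
If $h$ is a projection of $f$, then $h^d$ is a projection of $f^d$.
A \emph{restriction} of $f$ is obtained by substituting constants for some variables and renaming the remaining ones.
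For hypergraphs, this corresponds to deleting and contracting vertices.

Dualization is said to run in \emph{incremental polynomial time} if, given $\HH$ and $\cB\subseteq\HH^d$, one can find a member of $\HH^d\setminus\cB$, or report that there is none, in polynomial time.

\subsection{Gaps}

A pair $(\cA,\cB)$ of hypergraphs on $V$ is \emph{cross-intersecting} if $a\cap b\neq\emptyset$ for all $a\in\cA$ and $b\in\cB$.
Its \emph{size} is
\[
N=2+n+\sum_{a\in\cA}(1+|a|)+\sum_{b\in\cB}(1+|b|).
\]
Following~\cite{EGR}, we call $X\subseteq V$ a \emph{gap} if $X$ meets every member of $\cA$ and contains no member of $\cB$.
Two cross-intersecting Sperner hypergraphs are dual to each other exactly when they have no gap.

\begin{center}
\fbox{\parbox{0.85\linewidth}{\noindent
\textsc{Gap}\\[.8ex]
\begin{tabular}{rl}
{\em Input:} & A cross-intersecting pair $(\cA,\cB)$.\\
{\em Task:} & Find a gap, or report that there is none.
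\end{tabular}}}
\end{center}

The problem is symmetric: $X$ is a gap of $(\cA,\cB)$ if and only if $V\setminus X$ is a gap of $(\cB,\cA)$.

\subsection{Crossing dimension}

Let $(\cA,\cB)$ be cross-intersecting and let $d\ge1$.
A \emph{$d$-crossing} of $(\cA,\cB)$ consists of hyperedges $a_i\in\cA$ and vertices $v_i\in a_i$ for $i\in[d]$, together with hyperedges $b_P\in\cB$ and vertices $u_P\in b_P$ for all nonempty $P\subseteq[d]$, such that all these vertices are distinct and
\begin{equation}\label{eq:crossing}
a_i\cap b_P=
\begin{cases}
\{u_P\} & \text{if } i\in P,\\
\{v_i\} & \text{if } i\notin P.
\end{cases}
\end{equation}
In particular,
\begin{equation}\label{eq:pattern}
u_P\in a_i\iff i\in P\iff v_i\notin b_P .
\end{equation}
A $d$-crossing contains a $d'$-crossing for every $d'\in[d]$.
The \emph{crossing dimension} $\cd(\cA,\cB)$ is the largest $d$ such that $(\cA,\cB)$ or $(\cB,\cA)$ has a $d$-crossing, and $0$ if there is no such $d$.
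For a monotone function $f$ we put $\cd(f)=\cd(\cA(f),\cB(f))$.
Removing hyperedges from $\cA$ or $\cB$ cannot increase the crossing dimension.

\begin{observation}\label{obs:vc}
If $\cA$ or $\cB$ has VC-dimension at most $k$, then $\cd(\cA,\cB)<2^{k+1}$.
If $\cA$ or $\cB$ has dimension at most $k$, then $\cd(\cA,\cB)\le k$.
\end{observation}

\begin{proof}
Consider a $d$-crossing.
By~\eqref{eq:pattern}, the sets $b_P$ shatter $\{v_1,\ldots,v_{d-1}\}$.
The sets $a_i$ shatter a set of $s=\lfloor\log_2 d\rfloor$ vertices.
Indeed, label $2^s$ of the indices by the subsets of $[s]$, let $P_j$ consist of the indices whose label contains $j$, and take $u_{P_1},\ldots,u_{P_s}$.
This proves the first claim.
The second holds because $|a_1|\ge 2^{d-1}\ge d$ and $|b_{\{1\}}|\ge d$.
\end{proof}

\begin{observation}\label{obs:compute}
The value $d=\cd(\cA,\cB)$ can be computed in time $N^{\mathcal{O}(d+1)}$.
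\end{observation}

\begin{proof}
To test for an $e$-crossing, try all choices of $a_1,\ldots,a_e$ and distinct $v_i\in a_i$.
For each nonempty $P\subseteq[e]$ separately, search for $b_P$ and $u_P\notin\{v_1,\ldots,v_e\}$ satisfying~\eqref{eq:crossing}.
The vertices $u_P$ are then distinct by~\eqref{eq:pattern}.
Do this for both orders of the pair and for $e=1,2,\ldots$ until both tests fail.
\end{proof}

\section{Pairs with bounded crossing dimension}\label{sec:algorithm}

This section is devoted to the following result.

\begin{theorem}\label{thm:algorithm}
The \textsc{Gap} problem is solvable deterministically in time $N^{\mathcal{O}(d+1)}$, where $N$ is the size and $d$ the crossing dimension of the input pair.
\end{theorem}

Throughout the section we fix the pair $(\cA,\cB)$ and put
\[
d=\cd(\cA,\cB),\qquad m=2d+1,\qquad K=4m .
\]

\subsection{Prefixes and hints}

A \emph{prefix} of length $j$ is a map $\sigma\colon[j]\to\{0,1\}$, where $0\le j\le n$.
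We write $I(\sigma)=\sigma^{-1}(1)$ for its set of ones and $R(\sigma)=V\setminus[j]$ for the set of remaining vertices.
The two extensions of $\sigma$ to $[j+1]$ are its \emph{children}.
A set $X$ \emph{extends} $\sigma$ if $X\cap[j]=I(\sigma)$, and $\sigma$ is \emph{feasible} if some gap extends it.
A vertex $v\in[j]$ is \emph{forced} in $\sigma$ if no gap agrees with $\sigma$ on $[v-1]$ and differs from it at $v$.

A \emph{hint} is a partial assignment of one of the following kinds:
\begin{itemize}
\item for $a\in\cA$ and $v\in a$, the assignment with domain $a$ that is $1$ at $v$ and $0$ elsewhere;
\item for $b\in\cB$ and $u\in b$, the assignment with domain $b$ that is $0$ at $u$ and $1$ elsewhere;
\item the empty assignment.
\end{itemize}
There are at most $N$ hints.
A hint is \emph{consistent} with a prefix if they agree wherever both are defined.

We define, by induction on the length of a prefix $\sigma$, a \emph{mass} $\mu(\sigma)$ and an integer \emph{weight} $w_\sigma(\eta)$ for each hint $\eta$.
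For the empty prefix, the mass and all weights are $1$.
Let $\sigma$ have length $j<n$.
Let $W_\sigma$ be the total weight, and for $c\in\{0,1\}$ let $W^c$ be the total weight of the hints that assign $c$ to the vertex $j+1$.
Choose $c$ with $W^c\ge W^{1-c}$, taking $c=1$ in case of a tie, and put
\[
p=\frac{W^{1-c}}{W_\sigma},\qquad
\theta=\min\Big\{\frac12,\,Kp\Big\},\qquad
\lambda=\max\Big\{1,\Big\lfloor\frac1{8Kp}\Big\rfloor\Big\},
\]
with $\lambda=1$ if $p=0$.
\begin{itemize}
\item The \emph{favored} child assigns $c$ to $j+1$ and has mass $(1-\theta)\mu(\sigma)$.
The hints assigning $1-c$ to $j+1$ get weight $0$.
\item The other child has mass $\theta\mu(\sigma)$.
The hints assigning $c$ to $j+1$ get weight $0$, and the weights of those assigning $1-c$ are multiplied by $\lambda$.
\end{itemize}
All other weights are inherited from $\sigma$.
A hint has positive weight exactly when it is consistent with the prefix; in particular, $W_\sigma\ge1$.
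The total weight is $(1-p)W_\sigma$ in the favored child and at most $(1-2p+\lambda p)W_\sigma$ in the other one.

We call a prefix \emph{heavy} if its mass is at least $N^{-45K}$.
The masses of the prefixes of any given length sum to $1$.
Hence there are at most $(n+1)N^{45K}$ heavy prefixes, and the parent of a heavy prefix is heavy.

\subsection{Covered prefixes are heavy}

A vertex $v$ in the domain of a prefix $\sigma$ is \emph{exceptional} if $\sigma|_{[v]}$ is not the favored child of $\sigma|_{[v-1]}$.
We say that $\sigma$ is \emph{covered} if there is a probability distribution $q$ on the hints consistent with $\sigma$ such that
\[
\Pr_{\eta\sim q}[v\in\dom\eta]\ge\frac1K\qquad\text{for every exceptional vertex $v$ of $\sigma$.}
\]

\begin{lemma}\label{lem:heavy}
Every covered prefix is heavy.
\end{lemma}

\begin{proof}
Let $\sigma$ be covered, with distribution $q$.
For an initial segment $\tau$ of $\sigma$, put
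\[
\Psi(\tau)=\sum_{\eta:\,q(\eta)>0}q(\eta)\ln\frac{w_\tau(\eta)}{W_\tau}.
\]
We always have $\Psi\le0$, and $\Psi\ge-\ln N$ at the empty prefix.
For a step from one initial segment to the next, call the increase of $\Psi$ its \emph{gain} and the increase of $\ln(1/\mu)$ its \emph{cost}.
The gains sum to at most $\ln N$.
It therefore suffices to show that each cost is at most $45K$ times the corresponding gain.

A step to the favored child has gain $-\ln(1-p)\ge p$ and cost $-\ln(1-\theta)\le2\theta\le2Kp$.

Now consider a step at an exceptional vertex $v$.
The hints in the support of $q$ that are defined at $v$ agree with $\sigma$ at $v$, and they have probability at least $1/K$.
Hence $p>0$, and their weights are multiplied by $\lambda$.
The other hints in the support of $q$ keep their weights.
The gain is thus at least
\[
\frac{\ln\lambda}{K}-\ln(1-2p+\lambda p)\ \ge\ \frac{\ln\lambda}{K}+2p-\lambda p,
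\]
and the cost is $\ln(1/\theta)$.
\begin{itemize}
\item If $\lambda=1$, then $Kp>1/16$.
The gain is at least $p>1/(16K)$, and the cost is less than $\ln16<45/16$.
\item If $\lambda\ge2$, then $\lambda p\le1/(8K)$, so the gain is at least $(\ln\lambda-1/8)/K\ge(\ln\lambda)/(2K)$.
Moreover, $1/\theta=1/(Kp)<8(\lambda+1)\le\lambda^5$, so the cost is at most $5\ln\lambda$.
\end{itemize}
The required inequality holds in all cases.
\end{proof}

\subsection{Completing a prefix that is not covered}

The \emph{completions} of a prefix $\sigma$ are the sets
\[
I(\sigma)\cup\Big(R(\sigma)\setminus\bigcup_{a\in\cA'}a\Big)
\qquad\text{and}\qquad
I(\sigma)\cup\Big(R(\sigma)\cap\bigcup_{b\in\cB'}b\Big),
\]
where $\cA'\subseteq\cA$ and $\cB'\subseteq\cB$ have at most $m$ members.
The next lemma is the only place where the bound on the crossing dimension is used.

\begin{lemma}\label{lem:complete}
Let $\sigma$ be a feasible prefix in which every exceptional vertex is forced.
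If $\sigma$ is not covered, then some completion of $\sigma$ is a gap.
\end{lemma}

\begin{proof}
Since $\sigma$ is not covered, it has an exceptional vertex.
By the minimax theorem, there is a probability distribution on the exceptional vertices under which the domain of every hint consistent with $\sigma$ has probability less than $1/K$.
Either the ones or the zeros of $\sigma$ have probability at least $1/2$.
Conditioning on this event, we obtain a distribution $\rho$ on forced vertices, all with the same value in $\sigma$, such that
\begin{equation}\label{eq:light}
\rho(\dom\eta)<\frac2K=\frac1{2m}\qquad\text{for every hint $\eta$ consistent with $\sigma$.}
\end{equation}
From now on we use only the feasibility of $\sigma$ and these properties of $\rho$.
They are preserved when we exchange $\cA$ with $\cB$ and $0$ with $1$, and this exchange complements both gaps and completions.
So we may assume that $\rho$ is supported on $I(\sigma)$.

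Let $X$ be an inclusion-maximal gap extending $\sigma$, and let $U=R(\sigma)\setminus X$.
For each $v$ in the support of $\rho$, the set $X\setminus\{v\}$ is not a gap, because $v$ is forced.
Hence we can fix $a(v)\in\cA$ with $a(v)\cap X=\{v\}$.
For each $u\in U$, the set $X\cup\{u\}$ is not a gap, by maximality.
Hence we can fix $b(u)\in\cB$ with $b(u)\setminus X=\{u\}$.
These choices give
\begin{equation}\label{eq:two}
\emptyset\ne a(v)\cap b(u)\subseteq\{u,v\}.
\end{equation}
The hint defined by $b(u)$ and $u$ agrees with $X$, and is therefore consistent with $\sigma$.
By~\eqref{eq:light}, we have $\rho(b(u))<1/(2m)$.

Suppose that $U\subseteq a(v_1)\cup\cdots\cup a(v_m)$ for some $v_1,\ldots,v_m$ in the support of $\rho$.
Each $a(v_i)$ meets $R(\sigma)$ only in $U$, so the completion given by these hyperedges is $X$, and we are done.
Assume that there are no such vertices.
We will construct a $(d+1)$-crossing, which is impossible.

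Draw $v_1,\ldots,v_m$ independently from $\rho$.
For $Q\subseteq[m]$, let $u(Q)$ be the least vertex of $U\setminus\bigcup_{i\in Q}a(v_i)$; it exists by our assumption.
Call $Q$ \emph{exact} if $v_j\notin b(u(Q))$ for all $j\in[m]\setminus Q$.
The vertex $u(Q)$ depends only on the samples indexed by $Q$.
Hence each $j\notin Q$ violates the condition with probability less than $1/(2m)$, and $Q$ is exact with probability greater than $1/2$.
We may thus fix an outcome with more than $2^{m-1}=\sum_{i=0}^d\binom mi$ exact sets.
By Fact~\ref{fact:sauer}, the exact sets shatter some $J\subseteq[m]$ with $|J|=d+1$.

For each nonempty $P\subseteq J$, choose an exact $Q$ with $Q\cap J=J\setminus P$, and put $u_P=u(Q)$ and $b_P=b(u_P)$.
If $i\in P$, then $v_i\notin b_P$, so $a(v_i)\cap b_P=\{u_P\}$ by~\eqref{eq:two}.
If $i\in J\setminus P$, then $u_P\notin a(v_i)$, so $a(v_i)\cap b_P=\{v_i\}$ by~\eqref{eq:two}.
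The vertices $v_i$ lie in $X$ and the vertices $u_P$ do not.
Thus~\eqref{eq:pattern} holds, and it shows that the vertices $v_i$ with $i\in J$ are distinct, as are the vertices $u_P$.
We have obtained a $(d+1)$-crossing.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We proceed as follows.
\begin{enumerate}
\item Compute $d$ using Observation~\ref{obs:compute}.
\item Starting from the empty prefix, generate all heavy prefixes and their children, with their weights and masses.
\item Test every completion of every generated prefix.
Output a gap if one is found, and otherwise report that there is none.
\end{enumerate}

For correctness, suppose that a gap exists.
Define feasible prefixes $\sigma_0,\ldots,\sigma_n$ as follows.
The prefix $\sigma_0$ is empty, and $\sigma_{j+1}$ is the favored child of $\sigma_j$ if that child is feasible, and the other child otherwise.
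Every exceptional vertex of these prefixes is forced.
If $\sigma_n$ is covered, then it is heavy by Lemma~\ref{lem:heavy}, and its completion $I(\sigma_n)$ is a gap.
Otherwise, let $\sigma_j$ be the first prefix in the sequence that is not covered.
Then $j\ge1$, and $\sigma_{j-1}$ is heavy by Lemma~\ref{lem:heavy}.
So $\sigma_j$ is generated, and by Lemma~\ref{lem:complete} one of its completions is a gap.

For the running time, at most $3(n+1)N^{45K}$ prefixes are generated, each with at most $2N^m$ completions.
The total weight at most doubles in one step, so the weights and the rational masses have polynomially many bits.
Since $K$ and $m$ are $\mathcal{O}(d+1)$, the bound follows.
\end{proof}

The standard reductions of generation and identification to duality testing (see Bioch and Ibaraki~\cite{BI} and Gurvich and Khachiyan~\cite{GK}) do not increase the crossing dimension.
This gives the following.

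\begin{corollary}\label{cor:generation}
Both conclusions of Theorem~\ref{thm:dichotomy} hold for the class of monotone functions $f$ with $\cd(f)\le d$, with polynomials of degree $\mathcal{O}(d+1)$.
\end{corollary}

\begin{proof}
Let $\cA\subseteq\cA(f)$ and $\cB\subseteq\cB(f)$.
This pair is cross-intersecting and has crossing dimension at most $d$, so Theorem~\ref{thm:algorithm} applies to it.
Every minterm outside $\cB$ is a gap, and so is the complement of every maxterm outside $\cA$.
Hence, if there is no gap, both lists are complete.

Let $X$ be a gap.
If $f(X)=1$, shrink $X$ greedily to a minterm; this minterm is not in $\cB$.
If $f(X)=0$, enlarge $X$ greedily to a maximal set with value $0$; its complement is a maxterm disjoint from $X$, and hence not in $\cA$.
This takes at most $n+1$ evaluations of $f$.

For the first conclusion, apply this step once, with $\cA=\cA(f_\HH)$.
For the second, start with $\cA=\cB=\emptyset$ and repeat it until there is no gap.
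\end{proof}

\begin{remark}
Mary~\cite[Corollary~5.4]{Mary26} showed that, under ETH, hypergraphs of dimension at most $k$ cannot be dualized in output-polynomial time by one algorithm whose exponent in the number of minimal transversals is a computable function in $o(k)$.
By Observation~\ref{obs:vc}, the linear dependence on $d$ in Theorem~\ref{thm:algorithm} and Corollary~\ref{cor:generation} is optimal in the same sense.
\end{remark}

\section{Functions with large crossing dimension}\label{sec:projection}

We now turn to the structural part of the proof.

\begin{theorem}\label{thm:projection}
For every monotone Boolean function $h$ there is an integer $d(h)$ such that $h$ is a projection of every monotone function $f$ with $\cd(f)>d(h)$.
\end{theorem}

A crossing determines only some values of $f$.
We first record these values, and then show that $h$ can be found whatever the remaining values are.

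\subsection{The function defined by a crossing}

Let $d\ge1$, and suppose that $(\cA(f),\cB(f))$ has a $(d+1)$-crossing.
For $P\subseteq[d]$, possibly empty, write $b'_P=b_{P\cup\{d+1\}}$ and $u'_P=u_{P\cup\{d+1\}}$.
Put
\[
Y=\bigcup_{P\subseteq[d]}\big(b'_P\setminus\{u'_P\}\big).
\]
By~\eqref{eq:crossing}, we have $a_i\cap Y=\{v_i\}$ for $i\in[d]$, and $a_{d+1}\cap Y=\emptyset$.
In particular, no $u'_P$ belongs to $Y$.
For $S\subseteq[d]$ and $\cW\subseteq2^{[d]}$, define
\[
F(S,\cW)=f\Big(\big(Y\setminus\{v_i:i\in S\}\big)\cup\{u'_P:P\in\cW\}\Big).
\]

\begin{lemma}\label{lem:F}
The function $F$ has the following properties.
\begin{enumerate}[(a)]
\item If $F(S,\cW)=0$, $S'\supseteq S$, and $\cW'\subseteq\cW$, then $F(S',\cW')=0$.
\item If $S$ is contained in a member of $\cW$, then $F(S,\cW)=1$.
\item If some $i\in S$ belongs to no member of $\cW$, then $F(S,\cW)=0$.
\end{enumerate}
\end{lemma}

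\begin{proof}
Property (a) is the monotonicity of $f$.
By~\eqref{eq:pattern}, if $S\subseteq P\in\cW$, then the argument of $f$ contains the minterm $b'_P$.
In case (c), it is disjoint from the maxterm $a_i$.
\end{proof}

Projections of $f$ can be specified through $F$.
Let $S(z)$ and $\cW(z)$ depend on Boolean variables $z_1,\ldots,z_k$.
Suppose that each element of $[d]$ belongs to $S(z)$ always, never, or exactly when one specified variable is $0$.
Suppose also that each subset of $[d]$ belongs to $\cW(z)$ always, never, or exactly when one specified variable is $1$.
Then $z\mapsto F(S(z),\cW(z))$ is a projection of $f$.

\subsection{Good complexes and critical pairs}

A \emph{complex} on a finite set $I$ is a nonempty family $\Gamma\subseteq 2^I$ closed under taking subsets.
For $D\subseteq[d]$, a \emph{test on $D$} is a pair $(S,\cW)$ such that $S\subseteq D$ and the membership of a set $P\subseteq[d]$ in $\cW$ depends only on $P\cap D$.
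The test \emph{realizes} $\Gamma$ if there is a map $\pi\colon S\to I$ such that, for every $G\in\Gamma$, the set $\pi^{-1}(G)$ is contained in a member of $\cW$.

A complex is \emph{good on $D$} if $F(S,\cW)=1$ for every test on $D$ that realizes it, and \emph{bad on $D$} otherwise.
A test on $D$ is also a test on any superset of $D$.
Hence a complex that is good on $D$ is good on every subset of $D$.

Fix a nonconstant monotone function
\[
h(z)=\bigwedge_{j=1}^{M}\ \bigvee_{i\in C_j}z_i,\qquad \emptyset\ne C_j\subseteq[k],\quad M\ge1 .
\]
From now on we consider only complexes on the sets $[M]^r$ with $0\le r\le k$.
Let $s$ be the number of these complexes, and take
\begin{equation}\label{eq:d}
d=k(M+1)^{s+1}.
\end{equation}

\begin{lemma}\label{lem:blocks}
There is a set $D\subseteq[d]$, partitioned into blocks $D_0,\ldots,D_M$ of size at least $k$, such that every complex that is bad on $D$ is bad on every block.
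\end{lemma}

\begin{proof}
Start with $D=[d]$ and split it into $M+1$ blocks of equal size.
If some complex is bad on $D$ but good on a block, replace $D$ by that block and repeat.
Each replacement increases the number of good complexes, so there are at most $s$ replacements.
\end{proof}

We fix such a set $D$; the words good and bad will refer to it.
A \emph{critical pair} on $I=[M]^r$ is a pair $(\Gamma,E)$ such that $\Gamma$ is a bad complex on $I$ and $\Gamma\cup\{E\}$ is a good complex on $I$.
Thus $E\notin\Gamma$, and all proper subsets of $E$ belong to $\Gamma$.

Given a critical pair, we use Lemma~\ref{lem:blocks} to fix, for every $j\in[M]$, a test $(S_j,\cW_j)$ on $D_j$ that realizes $\Gamma$ through a map $\pi_j$ and satisfies
\begin{equation}\label{eq:false}
F(S_j,\cW_j)=0 .
\end{equation}
The $j$-th test will simulate the $j$-th clause of $h$.
We do this in two ways: by varying $S$ when $E$ is large, and by varying $\cW$ otherwise.

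\begin{lemma}\label{lem:large}
If there is a critical pair $(\Gamma,E)$ with $|E|\ge k$, then $h$ is a projection of $f$.
\end{lemma}

\begin{proof}
For each $j\in[M]$, choose a surjection $\gamma_j\colon E\to C_j$.
Let $S_j(z)$ be obtained from $S_j$ by removing the sets $\pi_j^{-1}(e)$ for all $e\in E$ with $z_{\gamma_j(e)}=1$.
Put
\[
S(z)=\bigcup_{j=1}^M S_j(z),\qquad \cW=\bigcap_{j=1}^M\cW_j .
\]
The sets $S_j$ are disjoint, so $z\mapsto F(S(z),\cW)$ is a projection of $f$.
We show that it equals $h$.

If $z$ violates the $j$-th clause, then $S(z)\supseteq S_j$ and $\cW\subseteq\cW_j$.
By~\eqref{eq:false} and Lemma~\ref{lem:F}(a), we get $F(S(z),\cW)=0$.

Suppose that $h(z)=1$.
Let $\pi\colon S(z)\to I$ agree with $\pi_j$ on $S_j(z)$.
For each $j$ there is an element $e_j\in E$ with $\pi_j^{-1}(e_j)\cap S_j(z)=\emptyset$.
Let $G\in\Gamma\cup\{E\}$.
Then
\[
\pi^{-1}(G)\cap D_j\subseteq\pi_j^{-1}(G\setminus\{e_j\})
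\qquad\text{and}\qquad G\setminus\{e_j\}\in\Gamma .
\]
So $\pi^{-1}(G)\cap D_j$ is contained in some $P_j\in\cW_j$.
The set $\bigcup_{j=1}^M(P_j\cap D_j)$ contains $\pi^{-1}(G)$.
It belongs to $\cW$, because membership in $\cW_j$ depends only on the intersection with $D_j$.
Thus $(S(z),\cW)$ is a test on $D$ that realizes the good complex $\Gamma\cup\{E\}$, and $F(S(z),\cW)=1$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $(\Gamma,E)$ be a critical pair on $I=[M]^r$, where $r<k$.
Then $h$ is a projection of $f$, or there is a critical pair $(\Gamma',E')$ on $[M]^{r+1}$ with $|E'|\ge2|E|$.
\end{lemma}

\begin{proof}
The \emph{slices} of a set $G\subseteq I\times[M]=[M]^{r+1}$ are the sets $G_j=\{x\in I:(x,j)\in G\}$ for $j\in[M]$.
Let $\Delta^*$ consist of the sets whose slices all belong to $\Gamma\cup\{E\}$.
Let $\Delta$ consist of the sets $G\in\Delta^*$ such that $G_j=E$ for at most one index $j$.
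Both families are complexes.

The complex $\Delta^*$ is good.
Indeed, it contains $G\times[M]$ for every $G\in\Gamma\cup\{E\}$.
Hence a test that realizes $\Delta^*$ also realizes $\Gamma\cup\{E\}$, after its map is composed with $(x,j)\mapsto x$.

Suppose first that $\Delta$ is bad.
Add the members of $\Delta^*\setminus\Delta$ to $\Delta$ one at a time, in order of nondecreasing size.
Every intermediate family is a complex, and at some step the addition of a set $E'$ turns a bad complex $\Gamma'$ into a good one.
Two slices of $E'$ are equal to $E$, so $|E'|\ge2|E|$, as required.

Suppose now that $\Delta$ is good.
Put $S=\bigcup_{j=1}^M S_j$, and define $\pi(x)=(\pi_j(x),j)$ for $x\in S_j$.
Choose distinct $t_1,\ldots,t_k\in D_0$, and for $i\in[k]$ let
\[
\cU_i=\big\{P\subseteq[d]:\ P\cap D_0=\{t_i\},\text{ and }P\in\cW_j\text{ for all $j$ with }i\notin C_j\big\}.
\]
Let $\cW(z)$ be the union of the families $\cU_i$ with $z_i=1$.
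These families are disjoint, so $z\mapsto F(S,\cW(z))$ is a projection of $f$.
We show that it equals $h$.

If $z$ violates the $j$-th clause, then $\cW(z)\subseteq\cW_j$ and $S\supseteq S_j$.
By~\eqref{eq:false} and Lemma~\ref{lem:F}(a), we get $F(S,\cW(z))=0$.

Suppose that $h(z)=1$, and let $G\in\Delta$.
Choose $j_0$ such that $G_j\in\Gamma$ for all $j\ne j_0$, and choose $i\in C_{j_0}$ with $z_i=1$.
If $i\notin C_j$, then $j\ne j_0$, so there is a set $P_j\in\cW_j$ containing $\pi_j^{-1}(G_j)$.
The set
\[
\{t_i\}\ \cup\bigcup_{j:\,i\in C_j}D_j\ \cup\bigcup_{j:\,i\notin C_j}(P_j\cap D_j)
\]
contains $\pi^{-1}(G)$ and belongs to $\cU_i\subseteq\cW(z)$.
Thus $(S,\cW(z))$ is a test on $D$ that realizes the good complex $\Delta$, and $F(S,\cW(z))=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projection}]
A function with $\cd(f)\ge1$ is nonconstant, so it has all constant functions as projections.
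Assume therefore that $h$ is nonconstant.
Let $d$ be given by~\eqref{eq:d}, and suppose that $(\cA(f),\cB(f))$ has a $(d+1)$-crossing.

Consider the one-element set $I=[M]^0$.
The complex $\{\emptyset,I\}$ is good by Lemma~\ref{lem:F}(b).
For $i\in D$, the test $(\{i\},\{P:i\notin P\})$ realizes $\{\emptyset\}$, so this complex is bad by Lemma~\ref{lem:F}(c).
Hence $(\{\emptyset\},I)$ is a critical pair.
Apply Lemma~\ref{lem:double} up to $k-1$ times.
Either we find that $h$ is a projection of $f$, or we reach a critical pair with $|E|\ge2^{k-1}\ge k$, and then Lemma~\ref{lem:large} applies.

If the large crossing belongs to $(\cB(f),\cA(f))$ instead, the same argument for $f^d$ and $h^d$ shows that $h^d$ is a projection of $f^d$, and so $h$ is a projection of $f$.
We may therefore take for $d(h)$ the larger of the two values that~\eqref{eq:d} gives for $h$ and $h^d$.
\end{proof}

\section{The dichotomy and its applications}\label{sec:dichotomy}

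\subsection{Projection-closed classes}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Choose a monotone function $h\notin\cC$.
No member of $\cC$ has $h$ as a projection.
By Theorem~\ref{thm:projection}, we have $\cd(f)\le d(h)$ for all $f\in\cC$, and Corollary~\ref{cor:generation} applies.
\end{proof}

The algorithms do not need to test membership in $\cC$, and to show that a class is proper it is enough to count its members.
Here is an example.
A \emph{polynomial threshold function of degree $k$} is the indicator of an inequality $p(x)\ge0$ on $\{0,1\}^n$, where $p$ is a real polynomial of degree at most $k$.

\begin{corollary}\label{cor:ptf}
Fix $k$ and $r$.
Both conclusions of Theorem~\ref{thm:dichotomy} hold for the monotone functions of the form $g(f_1,\ldots,f_r)$, where $g$ is any Boolean function and $f_1,\ldots,f_r$ are polynomial threshold functions of degree $k$.
\end{corollary}

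\begin{proof}
Substituting constants and identifying variables does not raise the degree of a polynomial, so the class is projection-closed.
A polynomial threshold function is determined by a face of an arrangement of $2^n$ hyperplanes in the space of coefficients, which has dimension $\mathcal{O}(n^k)$.
Hence the class has $2^{\mathcal{O}(n^{k+1})}$ members on $n$ variables.
There are at least $2^{\binom n{\lfloor n/2\rfloor}}$ monotone functions, so the class is proper.
\end{proof}

The functions $f_i$ need not be monotone, and the polynomials need not be given.

\subsection{Restriction-closed classes}

For classes that are closed only under restrictions, a stronger counting condition suffices.

\begin{corollary}\label{cor:speed}
Let $\cC$ be a class of monotone functions closed under restrictions.
If, for some $s\ge1$, it has fewer than $2^{s^2}$ members on $2s$ variables, then $\cd(f)\le2s$ for all $f\in\cC$.
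In particular, both conclusions of Theorem~\ref{thm:dichotomy} hold if $\cC$ has $2^{o(n^2)}$ members on $n$ variables.
\end{corollary}

\begin{proof}
Suppose that $\cd(f)>2s$ for some $f\in\cC$.
After replacing $\cC$ by the class of its duals if necessary, we may assume that $(\cA(f),\cB(f))$ has a $(2s+1)$-crossing.
Use Lemma~\ref{lem:F} with $d=2s$.
For arbitrary $Q_1,\ldots,Q_s\subseteq[s]$, put $P_j=Q_j\cup\{s+j\}$.
Keep the $2s$ variables $v_1,\ldots,v_s,u'_{P_1},\ldots,u'_{P_s}$, and set every other variable to $1$ if it lies in $Y$ and to $0$ otherwise.
This restriction determines $Q_1,\ldots,Q_s$, because for $i\in[s]$ we have $F(\{i\},\{P_j\})=1$ exactly when $i\in Q_j$.
We obtain $2^{s^2}$ distinct members of $\cC$, a contradiction.
The last claim follows from Corollary~\ref{cor:generation}.
\end{proof}

For example, a function has a \emph{read-$k$ formula} if it can be written using $\wedge$ and $\vee$, at any depth, with each variable occurring at most $k$ times.
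Together with the constants, these functions form a restriction-closed class with $2^{\mathcal{O}(kn\log n)}$ members on $n$ variables.
For every fixed $k$, they can therefore be dualized in incremental polynomial time, without knowing the formula.

\section{Discussion}\label{sec:discussion}

We have shown that dualization is tractable on every proper projection-closed class.
Thus a hard family of instances must contain every monotone function as a projection.

The converse is false for classes that are not projection-closed, and conformal hypergraphs are an example.
Given a hypergraph on $V$, add a new private vertex to each hyperedge, and add the hyperedge $V\cup\{w\}$, where $w$ is also new.
The result is the family of maximal cliques of a split graph, so it is conformal.
Setting $w$ to $1$ and the other new vertices to $0$ recovers the original function.
The tractability of conformal hypergraphs~\cite{KBEG} is therefore not a consequence of Theorem~\ref{thm:dichotomy}.

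The main question that we leave open is whether closure under identification of variables is needed.

\begin{question}
Can every proper restriction-closed class of monotone functions, that is, every proper minor-closed class of Sperner hypergraphs, be dualized in incremental polynomial time?
\end{question}

Corollary~\ref{cor:speed} gives a positive answer for classes with $2^{o(n^2)}$ members, but crossing dimension alone cannot settle the question.
Consider the functions whose variables are vectors over $\mathbb{F}_2$ and which test whether a fixed vector lies in the span of the chosen ones.
They form a restriction-closed class with $2^{\mathcal{O}(n^2)}$ members.
Taking the unit vectors of $\mathbb{F}_2^d$ as the $v_i$, the characteristic vectors of the sets $P$ as the $u_P$, and the all-ones vector as the target produces a $d$-crossing.

Finally, the value $d(h)$ given by~\eqref{eq:d} is very large, and it determines the degree of the polynomials in Theorem~\ref{thm:dichotomy}.

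\begin{question}
Does Theorem~\ref{thm:projection} hold with $d(h)$ polynomial in the total size of the CNF and the DNF of $h$?
\end{question}

\end{document}
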